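\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries\filright}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries\filright}{\thesubsubsection.}{.5em}{}
\usepackage{amsthm,amsmath,amssymb,bm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vpi}{\bm{\pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
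\newcommand{\ep}{\varepsilon}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{Continuity from Consistency:\\ \Large A short proof of the fan representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Echenique, Mekonnen, and Yenmez characterize the social welfare orderings that evaluate a utility profile by its worst weighted average, over a set of weights that grows continuously with welfare itself. We give a short proof of their theorem. The weights are defined by a formula that makes them nested and upper hemicontinuous by inspection, and one supporting hyperplane at a midpoint yields the representation. Lower hemicontinuity, the longest step of the original proof, then follows from the representation: any jump in the weights would leave some profile without a consistent welfare level. We also give short proofs of the companion theorems, in which the set of weights shrinks as welfare rises.
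\end{abstract}

\section{Introduction}

A planner who rations medical care must decide how much total benefit to give up for the sake of the sickest patients. Triage guidelines settle this question one way in an emergency and another way in ordinary times. \citet{EMY}, henceforth EMY, propose a welfare criterion with this feature. Each welfare level $v$ comes with a set $\Pi(v)$ of welfare weights, and the welfare of a utility profile $\vx$ is a level that is \emph{consistent}, in the sense that
\[
v=\min_{\vpi\in\Pi(v)}\vpi\cdot\vx .
\]
Their main theorem characterizes, by five axioms, the orderings that arise when $\Pi(v)$ grows continuously with $v$.

This paper gives a short proof of that theorem, with the same domain, axioms, and conclusion. We first recall the original argument, then explain what replaces it, and finally discuss related work.

The original proof, which is the only one we know of, builds $\Pi(c)$ from the hyperplanes that support the upper contour set at the egalitarian profile of level $c$, with a separate definition at $c=0$. It checks that $\Pi$ is monotone and upper hemicontinuous, and proves three claims that identify upper contour sets with intersections of half-spaces. It then obtains lower hemicontinuity by separating two cones and passing to a limit in the preference relation. The representation is deduced last.

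We obtain the representation first and get lower hemicontinuity from it. The reason this works is visible with two agents.

\begin{example}\label{ex:jump}
Fix $\delta\in(0,1/2]$. When $v<1$, the planner uses only the weights $(1/2,1/2)$. When $v\geq1$, she allows all weights with $|\pi_1-1/2|\leq\delta$. Consider the profile $(\delta,2)$. At every level below $1$ it is valued at $1+\delta/2>1$. At every level from $1$ on it is valued at $1-3\delta/2+\delta^2<1$. So it has no consistent level, however small the jump $\delta$ is.
\end{example}

EMY use a jump from utilitarianism to Rawlsianism to motivate the consistency requirement. We observe that \emph{every} failure of lower hemicontinuity produces a profile like the one in Example~\ref{ex:jump} (Lemma~\ref{lem:jump}). Once each profile is known to have a consistent level, there is no need to return to the axioms.

Our second change is in the definition of the weights. We admit a weight vector at level $c$ if it never understates the welfare of a profile whose welfare exceeds $c$. Raising $c$ removes constraints, so these sets are nested. Their graph is closed by inspection, and the same formula serves at $c=0$. What remains is to find, for each profile, an admitted weight vector that values it exactly. A single supporting hyperplane provides one (Lemma~\ref{lem:support}). For the converse, we read all five axioms off one sign identity.

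Several ingredients are borrowed. Lemma~\ref{lem:support} is a shortened form of EMY's separation of a segment from an upper contour set. Our treatment of shrinking sets of weights keeps their definition of the weights and their use of the argument of \citet{Tarski}. The criterion at a fixed level is that of \citet{GS}, and implicit representations of this kind go back at least to \citet{Dekel}, whose theorem \citet{Akita} reproves by separation. The sign identity is the usual single-crossing property of implicit representations. EMY note one side of it, and \citet{Ozbek} uses it for Choquet integrals that depend on the utility level. Ozbek also obtains an implicit multiple-priors model, under different axioms, whose sets of priors are cores of convex capacities and need not be nested. Nested sets of priors selected by the act under evaluation appear in \citet{Hill} and \citet{Xue}. Our proofs do not rely on any of these representation theorems.

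\section{The Model}

The model and the three theorems below are those of EMY, and the theorems keep their original numbers.

\subsection{Preliminary definitions and notation.}
A \df{profile} is a vector $\vx\in\R^n_+$ that lists the utilities of $n$ agents. The vector of ones is $\one$, so $c\one$ is the egalitarian profile of level $c$. We write $\vx\geq\vy$ if $x_i\geq y_i$ for all $i$, and $\vx\gg\vy$ if $x_i>y_i$ for all $i$. The set of welfare weights is $\Delta\coloneqq\{\vpi\in\R^n_+:\vpi\cdot\one=1\}$. Welfare levels range over $\R_+$, and sets of profiles are open or closed relative to $\R^n_+$.

A correspondence $\Pi$ from $\R_+$ to $\Delta$ is \df{lower hemicontinuous} if every open set that meets $\Pi(c)$ also meets $\Pi(v)$ for all $v$ near $c$. When its values are closed, it is \df{upper hemicontinuous} exactly when its graph is closed, since $\Delta$ is compact. It is \df{continuous} if it has both properties.

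We use two textbook results. The first is separation of a point from a convex set \citep[Section~11]{Rockafellar}. If $C\subseteq\R^n$ is nonempty and convex and $\vz\notin C$, then some $\vq\neq\zero$ has $\vq\cdot\vz\leq\vq\cdot\vy$ for all $\vy\in C$. If $C$ is also compact, one can arrange that $\vq\cdot\vz<\min_{\vy\in C}\vq\cdot\vy$. The second is the maximum theorem \citep[Theorem~17.31]{AB}. If $\Pi$ is continuous with nonempty closed values, then $\min_{\vpi\in\Pi(v)}\vpi\cdot\vx$ is continuous in $v$.

\subsection{Axioms.}
A \df{preference} is a complete and transitive relation $\succeq$ on profiles. Each axiom below is required for all profiles $\vx,\vy$ and all levels $c$. The main theorem uses five.
\begin{enumerate}
\item \textit{Monotonicity:} If $\vx\geq\vy$ then $\vx\succeq\vy$, and if $\vx\gg\vy$ then $\vx\succ\vy$.
\item \textit{Strong continuity:} Both $\{\vz:\vz\succeq\vx\}$ and $\{\vz:\vx\succeq\vz\}$ are closed.
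\item \textit{Convexity:} The set $\{\vz:\vz\succ c\one\}$ is convex.
\item \textit{Mixing invariance:} If $\vx\sim c\one$ and $0<\alpha<1$, then $\alpha\vx+(1-\alpha)c\one\sim c\one$.
\item \textit{Increasing inequality aversion:} If $\vx\succ c\one$ and $0<\lambda<1$, then $\lambda\vx\succ\lambda c\one$.
\end{enumerate}
The companion theorems involve three more.
\begin{enumerate}\setcounter{enumi}{5}
\item \textit{Decreasing inequality aversion:} If $\vx\succ c\one$ and $\lambda>1$, then $\lambda\vx\succ\lambda c\one$.
\item \textit{Weak continuity:} The set $\{\vz:\vz\succ c\one\}$ is open, and both $\{v:v\one\succeq\vx\}$ and $\{v:\vx\succeq v\one\}$ are closed.
\item \textit{Inada:} If $x_i=0$ for some $i$, then $\vx\sim\zero$.
\end{enumerate}

\subsection{Fan social welfare functions.}
A \df{fan} assigns to each level $v$ a nonempty, closed, convex set $\Pi(v)\subseteq\Delta$. It is \df{monotone increasing} if $\Pi(v)\subseteq\Pi(w)$ whenever $v\leq w$, and \df{monotone decreasing} if the inclusions are reversed. Define
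\[
m_v(\vx)\coloneqq\min_{\vpi\in\Pi(v)}\vpi\cdot\vx
\qquad\text{and}\qquad
u_\Pi(\vx)\coloneqq\inf\{v\geq0: m_v(\vx)=v\}.
\]
A level $v$ is \df{consistent} for $\vx$ if $m_v(\vx)=v$. As a minimum of weighted averages, $m_v$ is continuous and concave, and
\begin{equation}\label{eq:affine}
m_v(a\vx+b\one)=a\,m_v(\vx)+b\qquad(a,b\geq0).
\end{equation}
In particular, $u_\Pi(c\one)=c$. Also, $\vx\geq\vy$ gives $m_v(\vx)\geq m_v(\vy)$, and the inequality is strict if $\vx\gg\vy$.

\subsection{Main results.}
The main theorem concerns increasing fans.

\begin{theorem}\label{thm:inc}
A preference is represented by $u_\Pi$ for some continuous, monotone increasing fan $\Pi$ if and only if it satisfies monotonicity, strong continuity, convexity, mixing invariance, and increasing inequality aversion.
\end{theorem}

The companion theorems concern decreasing fans.

\begin{theorem}\label{thm:welldef}
For every monotone decreasing fan $\Pi$, the function $u_\Pi$ is finite and represents a preference satisfying monotonicity, convexity, mixing invariance, and decreasing inequality aversion. This preference also satisfies Inada when $\Pi(0)=\Delta$.
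\end{theorem}

\begin{theorem}\label{thm:dec}
A preference is represented by $u_\Pi$ for some upper hemicontinuous, monotone decreasing fan $\Pi$ with $\Pi(0)=\Delta$ if and only if it satisfies monotonicity, Inada, weak continuity, convexity, mixing invariance, and decreasing inequality aversion.
\end{theorem}

\subsection{Remarks.}
The proofs also show what some of the assumptions are for.
\begin{description}
\item[Continuity of the fan.] A monotone increasing fan with closed graph is continuous if and only if every profile has a consistent level. One direction is Lemma~\ref{lem:jump}, and the other opens Section~\ref{sec:nec}.
\item[Mixing invariance.] Sufficiency uses only the case $\alpha=1/2$. Theorems~\ref{thm:inc} and~\ref{thm:dec} therefore remain true with this weaker axiom.
\item[Strong continuity.] Beyond providing egalitarian equivalents, this axiom is used only for profiles indifferent to $\zero$. It is needed there. For $n\geq2$, let welfare be mean utility when $\vx\gg\zero$, and zero otherwise. This discontinuous preference satisfies weak continuity and the other four axioms of Theorem~\ref{thm:inc}.
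\end{description}

\section{Proofs}

Sections~\ref{sec:lemmas} and~\ref{sec:main} contain the whole proof of Theorem~\ref{thm:inc}. The companion theorems follow in the last two subsections.

\subsection{Two lemmas.}\label{sec:lemmas}
Suppose that $\succeq$ satisfies monotonicity and either continuity axiom. The closed sets $\{v:v\one\succeq\vx\}$ and $\{v:\vx\succeq v\one\}$ are nonempty and cover $\R_+$, so they meet. Hence $\vx\sim u(\vx)\one$ for some level $u(\vx)$, the \df{egalitarian equivalent} of $\vx$. By monotonicity this level is unique, $u(c\one)=c$, and $u$ represents $\succeq$. Under strong continuity the sets $\{u\geq c\}$ and $\{u\leq c\}$ are closed, so $u$ is continuous.

\begin{lemma}\label{lem:support}
Suppose that $\succeq$ also satisfies convexity and mixing invariance, and let $u(\vx)=c$. Then some $\vpi\in\Delta$ has $\vpi\cdot\vx=c$ and $\vpi\cdot\vy\geq c$ whenever $u(\vy)\geq c$.
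\end{lemma}

\begin{proof}
By mixing invariance, the midpoint $\vz$ of $\vx$ and $c\one$ lies outside the nonempty convex set $U\coloneqq\{u>c\}$. Choose $\vpi\neq\zero$ with $\vpi\cdot\vy\geq\vpi\cdot\vz$ for all $\vy\in U$. Since $U+\R^n_+\subseteq U$, we have $\vpi\geq\zero$, and we normalize so that $\vpi\in\Delta$. If $u(\vy)\geq c$, then $\vy+\ep\one\in U$ for all $\ep>0$, so again $\vpi\cdot\vy\geq\vpi\cdot\vz$. Taking $\vy=\vx$ and $\vy=c\one$ shows that $\vpi\cdot\vx$ and $c$ are both at least their average, $\vpi\cdot\vz$. The three numbers are therefore equal.
\end{proof}

The second lemma makes no reference to preferences.

\begin{lemma}\label{lem:jump}
A monotone increasing fan under which every profile has a consistent level is lower hemicontinuous.
\end{lemma}

\begin{proof}
An open set that meets $\Pi(v)$ meets all later values of $\Pi$. So there is nothing to prove at $c=0$, and at $c>0$ it suffices to show that $\Pi(c)$ lies in the closure $K$ of $\bigcup_{v<c}\Pi(v)$. The set $K$ is nonempty and compact, and it is convex because the union is nested.

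Suppose that $\vpi\in\Pi(c)\setminus K$, and choose $\vx\in\R^n$ with $\vpi\cdot\vx<\min_{\vq\in K}\vq\cdot\vx$. Adding a multiple of $\one$ to $\vx$ and then rescaling, we may assume that $\vx\gg\zero$ and that the minimum equals $c$. Then
\[
m_v(\vx)\geq c>v\quad\text{if }v<c,
\qquad
m_v(\vx)\leq\vpi\cdot\vx<c\leq v\quad\text{if }v\geq c.
\]
So $\vx$ has no consistent level, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inc}.}\label{sec:main}

\subsubsection{Sufficiency.}
Assume the five axioms, and for $c\geq0$ define
\begin{equation}\label{eq:fan}
\Pi(c)\coloneqq\{\vpi\in\Delta:\ \vpi\cdot\vy\geq u(\vy)\text{ whenever }u(\vy)>c\}.
\end{equation}
These sets are convex and grow with $c$. The graph of $\Pi$ is closed, because each $\vy$ imposes on $(c,\vpi)$ the closed condition ``$c\geq u(\vy)$ or $\vpi\cdot\vy\geq u(\vy)$.''

\medskip\noindent\textsc{Claim:} For each profile $\vx$, some $\vpi\in\Pi(u(\vx))$ has $\vpi\cdot\vx=u(\vx)$.

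\smallskip
Suppose that $c\coloneqq u(\vx)>0$, and take $\vpi$ from Lemma~\ref{lem:support}. If $u(\vy)>d>c$, increasing inequality aversion gives $(c/d)\vy\succ c\one$, and hence $\vpi\cdot\vy\geq d$. Letting $d\uparrow u(\vy)$ shows that $\vpi\in\Pi(c)$. If $u(\vx)=0$, apply the case just proved to $\vx+\one/k$ for $k=1,2,\ldots$, and let $\vpi$ be a limit point of the resulting weights. Since $u$ is continuous and the graph is closed, $\vpi\in\Pi(0)$ and $\vpi\cdot\vx=0$. This proves the claim.

\medskip
The claim, applied to $c\one$, shows that $\Pi(c)$ is nonempty. Thus $\Pi$ is an upper hemicontinuous, monotone increasing fan. By monotonicity and \eqref{eq:fan}, every $\vpi\in\Pi(u(\vx))$ satisfies
\[
\vpi\cdot\vx+\ep\geq u(\vx+\ep\one)>u(\vx)\qquad\text{for all }\ep>0 .
\]
Together with the claim, this gives $m_{u(\vx)}(\vx)=u(\vx)$. No other level is consistent for $\vx$, since $m_v(\vx)$ is nonincreasing in $v$. Hence $u=u_\Pi$, and $\Pi$ is lower hemicontinuous by Lemma~\ref{lem:jump}.

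\subsubsection{Necessity.}\label{sec:nec}
Let $\Pi$ be a continuous, monotone increasing fan. The function $v\mapsto m_v(\vx)-v$ is strictly decreasing, and it is continuous by the maximum theorem. It is nonnegative at $0$ and negative for $v>\max_i x_i$. So it has exactly one zero, $u_\Pi(\vx)$, and
\begin{equation}\label{eq:sign}
\operatorname{sign}\bigl(u_\Pi(\vx)-c\bigr)=\operatorname{sign}\bigl(m_c(\vx)-c\bigr)\qquad\text{for all }c\geq0.
\end{equation}
Each axiom now follows from a property of $m_c$.

\step{Monotonicity} Let $c=u_\Pi(\vy)$. If $\vx\geq\vy$, then $m_c(\vx)\geq m_c(\vy)=c$, strictly so if $\vx\gg\vy$.

\step{Strong continuity} The contour sets at a profile of welfare $c$ are $\{m_c\geq c\}$ and $\{m_c\leq c\}$, and $m_c$ is continuous.

\step{Convexity} The set $\{\vz:\vz\succ c\one\}$ equals $\{m_c>c\}$, and $m_c$ is concave.

\step{Mixing invariance} If $m_c(\vx)=c$, then $m_c(\alpha\vx+(1-\alpha)c\one)=c$ by \eqref{eq:affine}.

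\step{Increasing inequality aversion} If $m_c(\vx)>c$ and $0<\lambda<1$, then $m_{\lambda c}(\lambda\vx)\geq m_c(\lambda\vx)=\lambda m_c(\vx)>\lambda c$. \qed

\subsection{Proof of Theorem~\ref{thm:welldef}.}
Now $m_v(\vx)$ is nondecreasing and bounded in $v$. Let $w$ be the infimum of the nonempty set $F\coloneqq\{v\geq0:m_v(\vx)\leq v\}$, and let $w'\coloneqq m_w(\vx)$. For $v\in F$ we have $w'\leq m_v(\vx)\leq v$, so $w'\leq w$. Then $m_{w'}(\vx)\leq m_w(\vx)=w'$, so $w'\in F$ and $w'=w$. Thus $u_\Pi(\vx)=\min F$, and this level is consistent. Writing $G_c\coloneqq\{(v,\vpi):0\leq v\leq c,\ \vpi\in\Pi(v)\}$, we obtain
\begin{equation}\label{eq:halfspaces}
u_\Pi(\vx)>c\quad\Longleftrightarrow\quad\vpi\cdot\vx>v\ \text{ for all }(v,\vpi)\in G_c .
\end{equation}

Convexity is immediate from \eqref{eq:halfspaces}, as is the fact that $u_\Pi$ is nondecreasing. If $\vx\gg\vy$, then $m_v(\vx)>m_v(\vy)$ for all $v$, so the two profiles share no consistent level and $u_\Pi(\vx)>u_\Pi(\vy)$. Decreasing inequality aversion follows from \eqref{eq:halfspaces}, because $(v,\vpi)\in G_{\lambda c}$ implies $(v/\lambda,\vpi)\in G_c$ when $\lambda>1$. For mixing invariance, let $u_\Pi(\vx)=c$. Then
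\[
m_v(\alpha\vx+(1-\alpha)c\one)=\alpha m_v(\vx)+(1-\alpha)c
\]
exceeds $v$ when $v<c$, and equals $c$ when $v=c$. Finally, if $\Pi(0)=\Delta$, then $m_0(\vx)=\min_i x_i$, which gives Inada. \qed

\subsection{Proof of Theorem~\ref{thm:dec}.}

\subsubsection{Sufficiency.}
Let $u$ be the egalitarian equivalent, and define
\[
\Pi(c)\coloneqq\{\vpi\in\Delta:\ \vpi\cdot\vy\geq c\text{ whenever }u(\vy)>c\}.
\]
The values are convex, they are nonempty by Lemma~\ref{lem:support}, and $\Pi(0)=\Delta$. The graph is closed, because each $\vy$ imposes the closed condition ``$c\geq u(\vy)$ or $\vpi\cdot\vy\geq c$.'' Let $0<c<d$ and $\vpi\in\Pi(d)$. If $u(\vy)>c$, decreasing inequality aversion gives $(d/c)\vy\succ d\one$, and hence $\vpi\cdot\vy\geq c$. So $\Pi$ is monotone decreasing.

Fix $\vx$. Every $\vpi\in\Pi(u(\vx))$ has $\vpi\cdot(\vx+\ep\one)\geq u(\vx)$ for all $\ep>0$, so $m_{u(\vx)}(\vx)\geq u(\vx)$. Lemma~\ref{lem:support} gives equality. If $0\leq v<u(\vx)$, then $\vx\gg\zero$ by Inada, and weak continuity gives $u(\vx-\ep\one)>v$ for some $\ep>0$. Hence $m_v(\vx)\geq v+\ep$. So $u(\vx)$ is the least consistent level, and $u=u_\Pi$.

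\subsubsection{Necessity.}
By Theorem~\ref{thm:welldef}, only weak continuity remains. The graph of $\Pi$ is closed, so $G_c$ is compact. By \eqref{eq:halfspaces}, $\{u_\Pi>c\}$ is then the set on which the continuous function $\vx\mapsto\min_{(v,\vpi)\in G_c}(\vpi\cdot\vx-v)$ is positive, and so it is open. The other two sets in the axiom are the closed intervals $[u_\Pi(\vx),\infty)$ and $[0,u_\Pi(\vx)]$. \qed

\begin{thebibliography}{99}

\bibitem[Akita(2024)]{Akita}
\textsc{Akita, Y.} (2024): ``A Simple Proof of the Representation Theorem for Betweenness Preferences,'' arXiv:2405.11371.

\bibitem[Aliprantis and Border(2006)]{AB}
\textsc{Aliprantis, C.~D. and K.~C. Border} (2006): \emph{Infinite Dimensional Analysis: A Hitchhiker's Guide}, 3rd ed., Springer.

\bibitem[Dekel(1986)]{Dekel}
\textsc{Dekel, E.} (1986): ``An Axiomatic Characterization of Preferences under Uncertainty: Weakening the Independence Axiom,'' \emph{Journal of Economic Theory}, 40, 304--318.

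\bibitem[Echenique, Mekonnen, and Yenmez(2026)]{EMY}
\textsc{Echenique, F., T.~Mekonnen, and M.~B. Yenmez} (2026): ``Endogenous Inequality Aversion: Decision Criteria for Triage and Other Ethical Trade-offs,'' arXiv:2601.22250.

\bibitem[Gilboa and Schmeidler(1989)]{GS}
\textsc{Gilboa, I. and D.~Schmeidler} (1989): ``Maxmin Expected Utility with Non-unique Prior,'' \emph{Journal of Mathematical Economics}, 18, 141--153.

\bibitem[Hill(2013)]{Hill}
\textsc{Hill, B.} (2013): ``Confidence and Decision,'' \emph{Games and Economic Behavior}, 82, 675--692.

\bibitem[Ozbek(2026)]{Ozbek}
\textsc{Ozbek, K.} (2026): ``Utility-Level-Dependent Ambiguity,'' arXiv:2609.11748.

\bibitem[Rockafellar(1970)]{Rockafellar}
\textsc{Rockafellar, R.~T.} (1970): \emph{Convex Analysis}, Princeton University Press.

\bibitem[Tarski(1955)]{Tarski}
\textsc{Tarski, A.} (1955): ``A Lattice-Theoretical Fixpoint Theorem and Its Applications,'' \emph{Pacific Journal of Mathematics}, 5, 285--309.

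\bibitem[Xue(2020)]{Xue}
\textsc{Xue, J.} (2020): ``Preferences with Changing Ambiguity Aversion,'' \emph{Economic Theory}, 69, 1--60.

\end{thebibliography}

\end{document}
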